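\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\bS}{\mathbf{S}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\lmin}{L_{\min}}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Vacuum energy on quantum graphs without the trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berkolaiko, Harrison and Wilson proved that the vacuum energy of a quantum graph with a $k$-independent scattering matrix is a convergent sum over periodic paths and is smooth in the bond lengths. We give a short, self-contained proof of their theorem which needs neither the trace formula nor contour integration. Integrating the logarithm of the modulus of the secular determinant along vertical half-lines produces a bounded function whose second derivative is, up to a factor, the density of states minus its mean. Two integrations by parts identify the vacuum energy with the value of this function at the origin. The argument also shows that the energy is real analytic in the bond lengths and is the same for all smooth cutoffs.
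\end{abstract}

\section{Introduction}

The attraction between two conducting plates predicted by Casimir \cite{Cas} is attributed to the vacuum energy of a quantum field. For a system with frequencies $k_j$ this energy is the divergent sum $\frac12\sum_j k_j$. One gives it a meaning by inserting a cutoff,
\begin{equation}\label{eq:Et}
  E(t)=\frac12\sum_j k_j e^{-tk_j},
\end{equation}
discarding the contribution of free space, and letting $t\to0$. The result is denoted by $E_c$.

On a quantum graph $E_c$ can be expressed through the classical periodic paths. Fulling, Kaplan and Wilson \cite{FKW} examined this expansion numerically. Berkolaiko, Harrison and Wilson \cite[Theorem~1]{BHW} proved that it converges to $E_c$ and is a $C^\infty$ function of the bond lengths. Their starting point is the trace formula \cite{Roth,KS}, in the form of an expansion of the oscillating part of the counting function, which they quote from \cite{GS}. They move this expansion off the real axis, control its boundary values, and rotate the contour of integration in every term so that two limits can be taken inside the sum. Smoothness comes from estimating all the partial derivatives with a Cauchy integral.

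Later treatments use the spectral zeta function in place of the cutoff (\ref{eq:Et}). Harrison and Kirsten \cite{HK}, for general vertex conditions, and Band, Harrison and Joyner \cite{BHJ}, for Neumann conditions, apply the argument principle to a secular function. They deform the contour to the imaginary axis and continue the result analytically. Integrals over imaginary frequencies of this kind have a long history in Casimir physics \cite{vKNS}.

Here we prove the theorem of \cite{BHW} directly from the secular determinant $F$. We work with the real function $\log|F|$, so there is no branch of the logarithm to follow and no contour to move, and $t\to0$ is the only regularization to remove. The spectrum enters through a local fact: the Laplacian of $\log|F|$ consists of point masses at the zeros of $F$. Integrating out the imaginary direction turns this into an ordinary differential equation, (\ref{eq:key}) below, from which the vacuum energy can be read off.

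Several ingredients are borrowed. The bound on the paths of a given period and the idea of making the bond lengths complex come from \cite{BHW}. The reflection symmetry of $F$ is standard \cite{KS}; Kurasov and Sarnak \cite{KuSa} combine it with the residue theorem to derive summation formulae. Equation (\ref{eq:key}) is a version, for an infinite strip, of Littlewood's lemma on the zeros in a rectangle \cite[Section~3.8]{Tit}. The relation between vacuum energy and Riesz means of the spectrum, of which (\ref{eq:riesz}) is an exact instance, was developed by Fulling \cite{Ful}. Our contribution is to put these together into a direct proof.

Section~\ref{sec:graphs} fixes the notation, and Section~\ref{sec:example} shows the mechanism on graphs with equal bond lengths. After a formal outline in Section~\ref{sec:formal}, the expansion is proved in Section~\ref{sec:conv} and its smoothness in Section~\ref{sec:deriv}. The example and the outline are not used in the proofs.

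\section{Quantum graphs and the secular determinant}\label{sec:graphs}

The model is that of \cite{BHW}. A finite graph has $B$ bonds of lengths $L_1,\dots,L_B>0$, with total length $\cL$ and minimal length $\lmin$. Each bond gives two directed bonds, and $\bL=\mathrm{diag}\{L_1,\dots,L_B,L_1,\dots,L_B\}$. Scattering at the vertices is described by a unitary $2B\times2B$ matrix $\bS$ that does not depend on $k$. It may come from matching conditions for the Laplacian or be prescribed directly; we use only its unitarity. For $z\in\mathbb{C}$ put
\begin{equation}
  \U(z)=\bS e^{iz\bL},\qquad F(z)=\det\big(\I-\U(z)\big).
\end{equation}
The frequencies $k_1\le k_2\le\cdots$ are the positive zeros of the entire function $F$, repeated according to their order. (The order equals $\dim\ker(\I-\U(k_j))$; see Remark~\ref{rem:mult}.) Zero modes contribute nothing to (\ref{eq:Et}). We write $\sum_\kappa$ for a sum over \emph{all} zeros of $F$, again with multiplicity.

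Let $\PP_n$ be the set of periodic paths of period $n$. These are the sequences $p=(\alpha_1,\dots,\alpha_n)$ of directed bonds whose amplitude $A_p=S_{\alpha_1\alpha_n}\cdots S_{\alpha_3\alpha_2}S_{\alpha_2\alpha_1}$ is not zero. The length of $p$ is $\ell_p=L_{\alpha_1}+\dots+L_{\alpha_n}$. Multiplying out the matrices gives the finite sum
\begin{equation}\label{eq:paths}
  \tr\U(z)^n=\sum_{p\in\PP_n}A_pe^{iz\ell_p}.
\end{equation}

We shall use the following textbook fact \cite[Section~3.7]{Ran}. For any entire function $F\not\equiv0$, the function $\log|F|$ is locally integrable in the plane and
\begin{equation}\label{eq:lap}
  \Delta\log|F|=2\pi\sum_\kappa\delta_\kappa
\end{equation}
in the sense of distributions. Indeed, near any point $\kappa$ the function $\log|F|$ is a harmonic function plus $m\log|z-\kappa|$, where $m$ is the order of vanishing, and $\Delta\log|z|=2\pi\delta_0$.

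\section{An explicit example}\label{sec:example}

Suppose that every bond has length $L$, and let $e^{i\theta_r}$ be the eigenvalues of $\bS$. Then $F$ vanishes when some $\theta_r+zL$ is a multiple of $2\pi$. Consider
\begin{equation}\label{eq:bern}
  W(x)=-\frac{\pi}{2L}\sum_{r=1}^{2B}
  B_2\left(\left\{\frac{\theta_r+xL}{2\pi}\right\}\right),
\end{equation}
where $B_2(u)=u^2-u+\frac16$ and the braces denote the fractional part. This function is continuous and periodic, with mean zero. Between the zeros of $F$ we have $2W''=-\cL/\pi$, and at each zero $2W'$ jumps by the multiplicity. Hence
\begin{equation}\label{eq:key}
  2W''(x)=\sum_\kappa\delta(x-\kappa)-\frac{\cL}{\pi}.
\end{equation}
For the Neumann star graph the eigenphases are $0$, $\pi$, and $B-1$ copies of each of $\pm\pi/2$. This gives $W(0)=(B-3)\pi/(48L)$, which is the vacuum energy found in \cite{FKW}.

\section{Vacuum energy via the secular determinant}

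\subsection{Formal calculation}\label{sec:formal}

Suppose that on a general graph we have a bounded solution $W$ of (\ref{eq:key}) with mean zero. Multiply (\ref{eq:key}) by $f(x)=xe^{-tx}$ and integrate twice by parts over $x>0$. Since $f(0)=0$ and $f'(0)=1$, we get
\[
  E(t)-\frac{\cL}{2\pi t^2}=W(0)+\int_0^\infty f''(x)W(x)\ud x .
\]
The last term averages $W$ over a range of order $1/t$, so it should disappear as $t\to0$ and leave $E_c=W(0)$. Formula (\ref{eq:lap}) suggests where to find $W$, because integrating over $y$ turns $\Delta$ into $\mathrm{d}^2/\mathrm{d}x^2$. We therefore define, for real $x$,
\begin{equation}\label{eq:W}
  W(x)=\frac1{2\pi}\int_0^\infty\log|F(x+iy)|\ud y .
\end{equation}

\subsection{Convergence of the periodic path expansion}\label{sec:conv}

\begin{theorem}\label{thm:main}
For every unitary $\bS$ and all positive bond lengths, the limit
\[
  E_c=\frac12\lim_{t\to0+}\left[\sum_{j=1}^\infty k_je^{-tk_j}-\frac{\cL}{\pi t^2}\right]
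\]
exists, and
\begin{align}
  E_c&=\frac1{2\pi}\int_0^\infty\log\big|\det(\I-\bS e^{-s\bL})\big|\ud s \label{eq:logdet}\\
     &=-\frac1{2\pi}\sum_{n=1}^\infty\frac1n\re\int_0^\infty\tr\big(\bS e^{-s\bL}\big)^n\ud s \label{eq:traces}\\
     &=-\frac1{2\pi}\re\sum_{n=1}^\infty\sum_{p\in\PP_n}\frac{A_p}{n\ell_p}. \label{eq:po}
\end{align}
The sum over $n$ converges absolutely, since
\begin{equation}\label{eq:bound}
  \bigg|\sum_{p\in\PP_n}\frac{A_p}{n\ell_p}\bigg|\le\frac{2B}{n^2\lmin}.
\end{equation}
For fixed $\bS$, the energy $E_c$ is a real analytic (in particular $C^\infty$) function of the bond lengths on $\{L_b>0\}$, and the series may be differentiated term by term any number of times.
\end{theorem}

\begin{remark}
Formulae (\ref{eq:traces}) and (\ref{eq:po}), together with smoothness, make up Theorem~1 of \cite{BHW}, and (\ref{eq:bound}) is the estimate stated after it. There (\ref{eq:traces}) is printed without the minus sign. This is a misprint, as one sees by inserting (\ref{eq:paths}) and comparing with (\ref{eq:po}).
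\end{remark}

\begin{proof}[Proof of (\ref{eq:logdet})--(\ref{eq:bound})]
\emph{The series for $W$.}
Let $z=x+iy$ with $y>0$. Since $\bS$ is unitary, $\|\U(z)\|=e^{-y\lmin}<1$. Therefore $F(z)\ne0$, and
\begin{equation}\label{eq:log}
  \log|F(z)|=-\re\sum_{n=1}^\infty\frac1n\tr\U(z)^n,
  \qquad |\tr\U(z)^n|\le2Be^{-ny\lmin}.
\end{equation}
Integrating the $n$-th term over $y$ and using (\ref{eq:paths}), we obtain
\begin{equation}\label{eq:an}
  a_n(x):=\frac1n\int_0^\infty\tr\U(x+iy)^n\ud y
  =\sum_{p\in\PP_n}\frac{A_p}{n\ell_p}e^{ix\ell_p},
  \qquad |a_n(x)|\le\frac{2B}{n^2\lmin}.
\end{equation}
The majorant in (\ref{eq:log}) also shows that $\int_0^\infty\big|\log|F(x+iy)|\big|\ud y$ is bounded uniformly in $x$, and that the series may be integrated term by term. Thus
\begin{equation}\label{eq:series}
  W(x)=-\frac1{2\pi}\re\sum_{n=1}^\infty a_n(x),
\end{equation}
and $W$ is bounded and continuous. Setting $x=0$ gives (\ref{eq:bound}) and shows that the right-hand sides of (\ref{eq:logdet})--(\ref{eq:po}) all equal $W(0)$. It remains to prove that $E_c=W(0)$.

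\smallskip\noindent
\emph{$W$ satisfies (\ref{eq:key}).}
We have $\U(\bar z)^\dagger=\U(z)^{-1}$ and $|\det\U(z)|=e^{-2\cL y}$, so
\[
  |F(\bar z)|=\big|\det\big(\I-\U(z)^{-1}\big)\big|=e^{2\cL y}|F(z)|.
\]
Hence all zeros of $F$ are real, and throughout the plane
\[
  v(x,y):=\log\big|F(x+i|y|)\big|=\log|F(x+iy)|-2\cL\max(-y,0).
\]
By (\ref{eq:lap}),
\[
  \Delta v=\Big(2\pi\sum_\kappa\delta(x-\kappa)-2\cL\Big)\delta(y).
\]
Apply this to the test function $\phi(x)\eta(y/R)$, where $\phi,\eta\in C_c^\infty(\mathbb{R})$ and $\eta(0)=1$. As $R\to\infty$, the Laplacian of the test function tends boundedly to $\phi''(x)$. We showed above that $v$ is integrable on $\operatorname{supp}\phi\times\mathbb{R}$, and $\int_{\mathbb R} v\ud y=4\pi W(x)$. Dominated convergence gives
\[
  4\pi\int_{\mathbb R} W\phi''\ud x=2\pi\sum_\kappa\phi(\kappa)-2\cL\int_{\mathbb R}\phi\ud x,
\]
which is (\ref{eq:key}).

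\smallskip\noindent
\emph{Removing the cutoff.}
Write $u_+=\max(u,0)$. For some constant $c$,
\begin{equation}\label{eq:riesz}
  \sum_j(x-k_j)_+=\frac{\cL x^2}{2\pi}+cx+2W(x)-2W(0),\qquad x\ge0.
\end{equation}
Indeed, both sides are continuous and vanish at $x=0$, and by (\ref{eq:key}) they have the same second derivative on $(0,\infty)$.

Let $f(x)=xe^{-tx}$, so that $f''(x)=t(tx-2)e^{-tx}$. The integrals of $f''$ over $(0,\infty)$ against $(x-k_j)_+$, $x^2/2$, $x$ and $1$ are $f(k_j)$, $t^{-2}$, $0$ and $-1$ respectively. Multiply (\ref{eq:riesz}) by $f''$ and integrate. On the left this may be done term by term, because the terms $(x-k_j)_+$ are non-negative and their sum is $O(1+x^2)$ by (\ref{eq:riesz}) itself. With $u=tx$, the result is
\begin{equation}\label{eq:exact}
  \frac12\bigg[\sum_jk_je^{-tk_j}-\frac{\cL}{\pi t^2}\bigg]
  =W(0)+\int_0^\infty(u-2)e^{-u}\,W(u/t)\ud u .
\end{equation}
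By (\ref{eq:an}) and (\ref{eq:series}), $W$ is a uniform limit of finite linear combinations of exponentials $e^{\pm ix\ell_p}$ with $\ell_p>0$. If $W$ is replaced by any one of these exponentials, the last integral tends to $0$ as $t\to0+$, by the Riemann--Lebesgue lemma. Since $(u-2)e^{-u}$ is integrable, the same holds for $W$. Hence the limit $E_c$ exists and equals $W(0)$.
\end{proof}

\begin{remark}
The exponential cutoff plays no special role. Let $\chi$ be a Schwartz function with $\chi(0)=1$, and take $f(x)=x\chi(tx)$ in the last step. The weight $(u-2)e^{-u}$ in (\ref{eq:exact}) becomes $(u\chi(u))''$, which is again integrable. Therefore
\[
  \frac12\lim_{t\to0+}\bigg[\sum_jk_j\chi(tk_j)-\frac{\cL}{\pi t^2}\int_0^\infty u\chi(u)\ud u\bigg]=E_c .
\]
\end{remark}

\begin{remark}\label{rem:mult}
For completeness we recall why the order of a real zero $k$ of $F$ equals the dimension $m$ of $K=\ker(\I-\U(k))$. The unitary matrix $\U(k)$ preserves $K$ and $K^\perp$. Write
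\[
  \I-\U(k+w)=\I-\U(k)-iw\U(k)\bL+O(w^2)
\]
in blocks with respect to $K\oplus K^\perp$. The off-diagonal blocks are $O(w)$. The $K^\perp$ block is invertible at $w=0$. The $K$ block is $-iw\bL_K+O(w^2)$, where the compression $\bL_K$ of $\bL$ to $K$ is positive definite. So $F(k+w)=Cw^m+O(w^{m+1})$ with $C\ne0$.
\end{remark}

\subsection{Dependence on the bond lengths}\label{sec:deriv}

\begin{proof}[Proof of analyticity of $E_c$]
Let the lengths be complex, with $\lambda:=\min_b\re L_b>0$. Then $\re\ell_p>0$ and $\|\bS e^{-s\bL}\|=e^{-s\lambda}$ for $s>0$, so (\ref{eq:an}) holds at $x=0$ with $\lambda$ in place of $\lmin$. Thus $\sum_na_n(0)$ is a series of holomorphic functions of $(L_1,\dots,L_B)$ that converges locally uniformly on $\{\re L_b>0\}$. By Weierstrass' theorem its sum is holomorphic, and it may be differentiated term by term any number of times. For positive lengths, $E_c$ is $-1/(2\pi)$ times the real part of this sum.
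\end{proof}

\section{Conclusions}

The vacuum energy of a quantum graph is the value at the origin of the function (\ref{eq:W}), which extends the Bernoulli sum (\ref{eq:bern}) to arbitrary bond lengths. The power series of the logarithm expands this function over periodic paths, and the Laplacian of $\log|F|$ connects it with the spectrum. A single norm estimate then gives the convergence of the expansion, the removal of the cutoff and the analytic dependence on the lengths. That estimate relies on $\bS$ being independent of $k$, which is also the hypothesis of \cite{BHW}; for $k$-dependent vertex conditions see \cite{HK}.

\begin{thebibliography}{99}

\bibitem{Cas} H.~B.~G. Casimir, On the attraction between two perfectly conducting plates, \emph{Proc. K. Ned. Akad. Wet.} \textbf{51} (1948) 793.

\bibitem{FKW} S.~A. Fulling, L. Kaplan and J.~H. Wilson, Vacuum energy and repulsive Casimir forces in quantum star graphs, \emph{Phys. Rev. A} \textbf{76} (2007) 012118; arXiv:quant-ph/0703248.

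\bibitem{BHW} G. Berkolaiko, J.~M. Harrison and J.~H. Wilson, Mathematical aspects of vacuum energy on quantum graphs, \emph{J. Phys. A} \textbf{42} (2009) 025204; arXiv:0711.2707.

\bibitem{Roth} J.-P. Roth, Spectre du laplacien sur un graphe, \emph{C. R. Acad. Sci. Paris} \textbf{296} (1983) 793.

\bibitem{KS} T. Kottos and U. Smilansky, Periodic orbit theory and spectral statistics for quantum graphs, \emph{Ann. Phys.} \textbf{274} (1999) 76.

\bibitem{GS} S. Gnutzmann and U. Smilansky, Quantum graphs: applications to quantum chaos and universal spectral statistics, \emph{Adv. Phys.} \textbf{55} (2006) 527.

\bibitem{HK} J.~M. Harrison and K. Kirsten, Zeta functions of quantum graphs, \emph{J. Phys. A} \textbf{44} (2011) 235301; arXiv:0911.2509.

\bibitem{BHJ} R. Band, J.~M. Harrison and C.~H. Joyner, Finite pseudo orbit expansions for spectral quantities of quantum graphs, \emph{J. Phys. A} \textbf{45} (2012) 325204; arXiv:1205.4214.

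\bibitem{vKNS} N.~G. van Kampen, B.~R.~A. Nijboer and K. Schram, On the macroscopic theory of Van der Waals forces, \emph{Phys. Lett. A} \textbf{26} (1968) 307.

\bibitem{KuSa} P. Kurasov and P. Sarnak, Stable polynomials and crystalline measures, \emph{J. Math. Phys.} \textbf{61} (2020) 083501; arXiv:2004.05678.

\bibitem{Tit} E.~C. Titchmarsh, \emph{The Theory of Functions}, 2nd edn, Oxford University Press, 1939.

\bibitem{Ful} S.~A. Fulling, Systematics of the relationship between vacuum energy calculations and heat kernel coefficients, \emph{J. Phys. A} \textbf{36} (2003) 6857; arXiv:quant-ph/0302117.

\bibitem{Ran} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\end{thebibliography}

\end{document}
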